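\documentclass[aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}
\title{Optimal bounds on the Casimir force in kinetic theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far a photon gas of given energy can change the Casimir force $F_0$ between two perfectly conducting plates at distance $a$. The kinetic equations are solved with the exact boundary conditions, keeping the coherences and pair correlations that an on-shell distribution omits. For a sensor of bandwidth $\Omega\le\pi/(\sqrt3a)$, every quantum state with energy ${\mathcal E}$ per unit area satisfies $a|\bar F-F_0|\le\sqrt{{\mathcal E}({\mathcal E}+\Omega^3/48\pi)}$. For an ideal low-pass sensor both signs are attained by squeezed states, and the inequality fails at any larger bandwidth. We also obtain the exact range of the force for every other response function in this band, and a bound with optimal slope for measurements of finite duration. Out of equilibrium the photon force on the whole plate oscillates and relaxes to a limit that is in general positive.
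\end{abstract}
\maketitle

The zero-point energy of the electromagnetic field becomes observable when it depends on the position of a boundary. Two perfectly conducting plates at distance $a$ attract each other with the force per unit area~\cite{Casimir}
\begin{equation}
\label{casimir}
F_0=-\frac{\pi^2}{240a^4},
\end{equation}
in units $\hbar=c=1$. The force has been measured~\cite{Lamoreaux}, and so has its thermal correction~\cite{Brown,Sushkov}.

Real photons modify this result. Stationary non-equilibrium forces are known for bodies at different temperatures~\cite{Antezza,Bimonte} and for photons with a chemical potential~\cite{Chen}. Transient forces have been calculated for classical fields with dissipative dynamics~\cite{Dean,Rohwer}, and forces in squeezed states are discussed in Refs.~\cite{Weigert,Rubio,Ciattoni}. These works start from a chosen family of states and calculate the force that it produces.

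It is natural to ask which forces are possible at all when only the energy of the photons is given. Two groups of results come close to this question. The first treats stationary situations: the radiation force on a scatterer can be maximized over classical or quantum illumination~\cite{Liu,Rachbauer}, and the far-field non-equilibrium pressure can be bounded over passive reflectors~\cite{Khodja}. The second consists of quantum inequalities, which limit time averages of the energy density~\cite{Ford,FE,Pfenning}, in some cases by energy-dependent bounds~\cite{FO}. Extremal states have been found by squeezing in a single-mode model~\cite{Korolov}, and the range of the modular energy at fixed energy has been found by a Legendre transform in chiral conformal field theory~\cite{Braunstein}. We will use both of these ideas. To our knowledge, the range of the time-dependent Casimir force over all states of the electromagnetic field has not been determined.

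A convenient framework is the kinetic theory for the photon Wigner function~\cite{Hattori}, which Guo, Zhao and Zhuang~\cite{GZZ} applied to the Casimir effect. They used an on-shell distribution and obtained the force by differentiating the internal energy. They found a suppression for adiabatic plates in equilibrium. For one freely streaming initial distribution they found a force at the center of the plate that oscillates and dies out. That distribution is not reflected by the plates, and the on-shell form excludes interference between the cavity modes.

In this paper we remove both restrictions and treat all states. The main result is the exact interval of values that a band-limited measurement of the force can take at given energy, Eqs.~(\ref{main}) and (\ref{closed}). We first solve the kinetic equations between the plates, calculate the force from the stress tensor, and discuss equilibrium. We then prove the bound and its optimality. After that we derive the late-time behavior and a bound for measurements of finite duration. Throughout, the plates are fixed, the photons do not interact, and the force is the expectation value averaged over the plate.

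We put the plates at $z=0$ and $z=a$. The transverse directions form a box of area ${\mathcal A}$ with antiperiodic conditions, so that the transverse momentum ${\bm k}$ never vanishes. We write $\int_k={\mathcal A}^{-1}\sum_{\bm k}$, which becomes $\int d^2{\bm k}/(2\pi)^2$ for large plates. In the gauge $A_0={\bm\nabla}\cdot{\bm A}=0$, the field with ${\bm E}_\parallel=0$ and $B_z=0$ on the plates is
\begin{equation}
\label{field}
{\bm A}=\sum_{\sigma n{\bm k}}\frac{b^\sigma_{n{\bm k}}\,{\bm u}^\sigma_{n{\bm k}}(z)}{\sqrt{a{\mathcal A}\omega_n}}\,
e^{i{\bm k}\cdot{\bm x}_\perp-i\omega_nt}+{\rm h.c.},
\end{equation}
with $\mu_n=n\pi/a$, $\omega_n=\sqrt{k^2+\mu_n^2}$ and
\begin{align}
{\bm u}^{\rm TE}_{n{\bm k}}&=\hat{\bm z}\times\hat{\bm k}\,\sin\mu_n(z-a),\\
{\bm u}^{\rm TM}_{n{\bm k}}&=\frac{c_n}{\omega_n}\big[k\hat{\bm z}\cos\mu_n(z-a)-i\mu_n\hat{\bm k}\sin\mu_n(z-a)\big].\nonumber
\end{align}
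Here $n\ge1$ for TE and $n\ge0$ for TM polarization, $c_0=1/\sqrt2$, and $c_n=1$ otherwise. The TM mode with $n=0$ is called the TEM mode.

We continue the field through the plates by reflection, and consider the normal-ordered Wigner function
\begin{equation}
G_{\mu\nu}=\int d^4y\,e^{-ip\cdot y}\big\langle{:}A_\mu(x+\tfrac y2)A_\nu(x-\tfrac y2){:}\big\rangle
\end{equation}
averaged over ${\bm x}_\perp$. By (\ref{field}) it is a sum of terms proportional to $e^{i(K-K')\cdot x}\delta^4(p-(K+K')/2)$, where $K$ and $K'$ are null vectors with the same transverse components. Each term solves the transport and constraint equations of Ref.~\cite{GZZ},
\begin{equation}
p\cdot\partial\,G_{\mu\nu}=0,\qquad (p^2-\partial^2/4)G_{\mu\nu}=0.
\end{equation}
However, $p^2=K\cdot K'/2$ vanishes only for $K=K'$, so an ansatz proportional to $\delta(p^2)$ loses all the other terms. Such coherence shells are familiar from scalar kinetic theory~\cite{Herranen}. The coefficients needed for the force are
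\begin{equation}
f^\sigma_{nm}({\bm k})=\langle b^{\sigma\dagger}_{n{\bm k}}b^\sigma_{m{\bm k}}\rangle,\qquad
\kappa^\sigma_{nm}({\bm k})=\langle b^\sigma_{n{\bm k}}b^\sigma_{m,-{\bm k}}\rangle .
\end{equation}
Including the time factors in them, we have
\begin{align}
\label{evolution}
f_{nm}(t)&=e^{i(\omega_n-\omega_m)t}f_{nm}(0),\nonumber\\
\kappa_{nm}(t)&=e^{-i(\omega_n+\omega_m)t}\kappa_{nm}(0).
\end{align}
The state is arbitrary and need not be homogeneous or Gaussian. Its energy per unit area above the vacuum is
\begin{equation}
{\mathcal E}=\int_k\sum_{\sigma n}\omega_nf^\sigma_{nn}.
\end{equation}

With vacuum outside the cavity, the force per unit area on the plate at $z=a$ is $F=F_0+\delta F$. Here $\delta F$ is the plate average of $\langle{:}{\bm B}_\parallel^2-E_z^2{:}\rangle/2$, and it is positive for repulsion. Apart from the scalar factors in (\ref{field}), a TE mode has ${\bm B}_\parallel=-\mu_n\hat{\bm k}$ and $E_z=0$ on this plate. A TM mode has ${\bm B}_\parallel=-ic_n\omega_n\hat{\bm z}\times\hat{\bm k}$ and $E_z=ic_nk$. The two polarizations do not mix, and we obtain
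\begin{equation}
\label{force}
\delta F=\frac1a\int_k\sum_{\sigma nm}\sqrt{\omega_n\omega_m}\,
\big(M^\sigma_{nm}f^\sigma_{nm}+N^\sigma_{nm}{\rm Re}\,\kappa^\sigma_{nm}\big)
\end{equation}
with
\begin{align}
M^{\rm TE}_{nm}&=-N^{\rm TE}_{nm}=\frac{\mu_n\mu_m}{\omega_n\omega_m},\nonumber\\
M^{\rm TM}_{nm}&=c_nc_m\Big(1-\frac{k^2}{\omega_n\omega_m}\Big),\\
N^{\rm TM}_{nm}&=c_nc_m\Big(1+\frac{k^2}{\omega_n\omega_m}\Big).\nonumber
\end{align}
These matrix elements are known from the work of Mundarain and Maia Neto on moving mirrors~\cite{Mundarain}. Since $\mu_n\mu_m+k^2\le\omega_n\omega_m$, they satisfy
\begin{equation}
\label{dominate}
0\le M^{\rm TE}_{nm}\le M^{\rm TM}_{nm}.
\end{equation}
The time-independent part of (\ref{force}) is the photon pressure
\begin{equation}
\label{finfty}
F_\infty=\frac1a\int_k\sum_{\sigma n}\frac{\mu_n^2}{\omega_n}f^\sigma_{nn},\qquad 0\le F_\infty\le\frac{\mathcal E}{a}.
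\end{equation}

We first consider equilibrium, where $f_{nm}=\delta_{nm}/(e^{\omega_n/T}-1)$ and $\kappa=0$. Let ${\mathcal F}=T\int_k\sum_{\sigma n}\ln(1-e^{-\omega_n/T})$ be the free energy of the photons and $S$ their entropy. Then
\begin{equation}
\delta F=F_\infty=-\Big(\frac{\partial{\mathcal F}}{\partial a}\Big)_T=-\Big(\frac{\partial{\mathcal E}}{\partial a}\Big)_S ,
\end{equation}
the last step being a standard thermodynamic identity. In a given state, adiabatic and heat-conducting plates therefore feel the same force. If the outside is also at temperature $T$, subtracting its pressure $\pi^2T^4/45$ gives the usual result~\cite{Brown}. The suppression in Ref.~\cite{GZZ} comes from differentiating ${\mathcal E}$ at fixed temperature, whereas an adiabatic displacement keeps the entropy fixed.

We now turn to arbitrary states. A sensor, together with any linear filtering of its record, reports
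\begin{equation}
\bar F(t)=\int dt'\,g(t')F(t-t')=F_0+\delta\bar F(t).
\end{equation}
Its response function $\chi(\nu)=\int dt\,g(t)e^{i\nu t}$ is taken to be piecewise continuous, continuous at $\nu=0$, and such that
\begin{gather}
\label{sensor}
\chi(0)=1,\qquad|\chi|\le1,\nonumber\\
\chi(\nu)=0\ \ {\rm for}\ \ |\nu|\ge\Omega,\qquad\Omega\le\frac{\pi}{\sqrt3a}.
\end{gather}
The ideal low-pass sensor has $\chi=1$ for $|\nu|<\Omega$. Because $\omega_n+\omega_m\ge\pi/a$ unless $n=m=0$, the only pair correlation that passes the sensor is $\kappa\equiv\kappa^{\rm TM}_{00}$. Using $N^{\rm TM}_{00}=1$ we find
\begin{align}
\label{filtered}
a\,\delta\bar F&=\int_k\Big(X+k\,{\rm Re}\,[\chi(2k)\kappa]\Big),\nonumber\\
X&=\sum_{\sigma nm}\sqrt{\omega_n\omega_m}\,M^\sigma_{nm}\,\chi(\omega_m-\omega_n)f^\sigma_{nm}.
\end{align}

The term $X$ is not diagonal, however small $\Omega$ is. At large $k$ the levels crowd together, and arbitrarily many of them interfere within the band. The key step is to show that this interference never makes $|X|$ exceed the energy of the modes involved.

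Put $y_n^2=\omega_nf^\sigma_{nn}$. The Cauchy--Schwarz inequality gives $\sqrt{\omega_n\omega_m}|f^\sigma_{nm}|\le y_ny_m$. We use (\ref{dominate}) and
\begin{equation}
2y_ny_m\le\frac{c_m\omega_m}{c_n\omega_n}\,y_n^2+\frac{c_n\omega_n}{c_m\omega_m}\,y_m^2,
\end{equation}
which is Schur's test with weights $c_n\omega_n$. This yields
\begin{align}
\label{rows}
|X|&\le\sum_{\sigma n}r_n\,\omega_nf^\sigma_{nn},\nonumber\\
r_n&=\frac1{\omega_n^2}\sum_{m\ge0,\ |\omega_m-\omega_n|<\Omega}c_m^2(\omega_n\omega_m-k^2).
\end{align}
We now prove that
\begin{equation}
\label{lemma}
r_n\le1\qquad\text{for all $n\ge0$ and $k>0$}.
\end{equation}

For this proof we measure momenta in units of $\pi/a$, so that $\mu_n=n$. Since $r_n$ increases with $\Omega$, it is enough to take $\Omega=1/\sqrt3$. The sum in (\ref{rows}) runs over an interval $n-q\le m\le n+s$. Define $Y=2\Omega\omega_n$, so that $\omega_n^2=3Y^2/4$. Squaring $\omega_{n+s}<\omega_n+\Omega$ and $\omega_{n-q}>\omega_n-\Omega$ gives
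\begin{align}
\label{Y}
Y&>s(2n+s)-\tfrac13\qquad{\rm if}\ s\ge1,\nonumber\\
Y&>q(2n-q)+\tfrac13\qquad{\rm if}\ q\ge1.
\end{align}
For $n=0$ the sum vanishes if $s=0$, and otherwise
\begin{equation}
r_0=\sum_{m=1}^s\frac{\omega_m-k}{k}<\frac{2s}{3Y}<\frac{2s}{3s^2-1}\le1.
\end{equation}
For $n\ge1$ and $s=q=0$ we have $r_n=n^2/\omega_n^2<1$. In all other cases we use $\omega_n\omega_m-k^2\le(n^2+m^2)/2$ to write
\begin{gather}
r_n\le\frac{2(U+D)}{3Y^2},\\
U=\sum_{m=n}^{n+s}(n^2+m^2),\qquad D=\sum_{m=n-q}^{n-1}c_m^2(n^2+m^2).\nonumber
\end{gather}
If $(n,s,q)=(1,0,1)$, then $U+D=5/2$ and $Y>4/3$, so $r_1<15/16$. In the remaining cases (\ref{Y}) implies $U\le Y^2$:
\begin{itemize}
\item For $s=0$ we have $q\ge1$ and $n\ge2$. Then $U=2n^2$ and $Y>2n-2/3\ge5n/3$.
\item For $s=1$ we have $U=4n^2+2n+1<(2n+2/3)^2<Y^2$.
\item For $s\ge2$ we have $U\le(s+1)(2n+s)^2$ and $Y>(s-1/12)(2n+s)$, while $(s-1/12)^2>s+1$.
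\end{itemize}
It also implies $D\le Y^2/2$, which is trivial for $q=0$:
\begin{itemize}
\item For $q=1$ we have $D=1/2$ if $n=1$, and $D=2n^2-2n+1$ if $n\ge2$. Both are below $(2n-2/3)^2/2<Y^2/2$.
\item For $q=2$ we have $n\ge2$ and $D\le4n^2-6n+5<(4n-11/3)^2/2<Y^2/2$.
\item For $q\ge3$ put $d=n-q$. Convexity of $m^2$ gives $D\le q(3n^2+d^2)/2\le q^2(n+d)^2/2<Y^2/2$.
\end{itemize}
Hence $U+D\le3Y^2/2$, and (\ref{lemma}) is proved.

The first line of (\ref{Y}) also shows that the TEM mode interferes with another level only if $Y>2/3$. In the original units this means $k>\pi/(\sqrt3a)$. Since $M^{\rm TM}_{00}=0$, the TEM modes with $k<\Omega/2$ are absent from $X$. We call them slow modes. They are also the only modes in the second term of (\ref{filtered}), so the two terms draw on separate parts of the energy. By (\ref{lemma}), $\int_k|X|$ is at most the energy of the modes that are not slow.

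For a slow mode let $f$ be the mean of the occupation numbers $f_\pm$ at $\pm{\bm k}$. The Cauchy--Schwarz inequality gives $|\kappa|^2\le f_+(f_-+1)$ and $|\kappa|^2\le f_-(f_++1)$. Averaging the two, we get $|\kappa|^2\le f(f+1)$. Write $f=\sinh^2\xi$. For every $\lambda\ge1$,
\begin{equation}
\label{pair}
|\chi\kappa|\le\frac{|\chi|}2\sinh2\xi\le\lambda f+\frac{\lambda-\sqrt{\lambda^2-|\chi|^2}}2,
\end{equation}
where $\chi=\chi(2k)$. The last step is an equality when $\tanh2\xi=|\chi|/\lambda$. We multiply by $k$, sum over the slow modes, and add the bound on $X$. The result, for every state and at every time, is
\begin{equation}
\label{main}
a|\bar F-F_0|\le\Phi({\mathcal E})\equiv\inf_{\lambda\ge1}\big[\lambda{\mathcal E}+C(\lambda)\big],
\end{equation}
with $C(\lambda)=\frac12\int_kk\,(\lambda-\sqrt{\lambda^2-|\chi(2k)|^2})$. For large plates this becomes
\begin{equation}
\label{C}
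C(\lambda)=\frac1{32\pi}\int_0^\Omega d\nu\,\nu^2\Big(\lambda-\sqrt{\lambda^2-|\chi(\nu)|^2}\Big).
\end{equation}

We next show that (\ref{main}) with (\ref{C}) is optimal for each sensor, each energy and each sign. Put every pair $\pm{\bm k}$ of slow modes in a two-mode squeezed vacuum with $\tanh2\xi=|\chi(2k)|/\lambda$, and leave the other modes empty. Then $X=0$ and $|\kappa|=\sinh\xi\cosh\xi$. The squeezing phases can be chosen so that $\chi\kappa=e^{i\theta}|\chi\kappa|$ at the time of the reading, with a common $\theta$. Equality holds throughout (\ref{pair}), and therefore
\begin{align}
a\,\delta\bar F&=\cos\theta\,\big[\lambda{\mathcal E}_\lambda+C(\lambda)\big],\\
{\mathcal E}_\lambda&=\frac1{32\pi}\int_0^\Omega d\nu\,\nu^2\bigg(\frac{\lambda}{\sqrt{\lambda^2-|\chi|^2}}-1\bigg).\nonumber
\end{align}
As $\lambda$ decreases from $\infty$ to $1$, the energy ${\mathcal E}_\lambda$ of this state increases continuously from $0$ to a limit ${\mathcal E}_1\le\infty$. So for ${\mathcal E}\le{\mathcal E}_1$ every value allowed by (\ref{main}) is attained.

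If ${\mathcal E}>{\mathcal E}_1$, we use $\lambda=1$ for $k>k_0$ and put the remaining energy into squeezing the modes with $k<k_0$. Since $|\kappa|\ge f$, at $\theta=0$ these modes contribute to $a\,\delta\bar F$ at least their energy times $\inf_{k<k_0}|\chi(2k)|$. This factor tends to one as $k_0\to0$, so $a\,\delta\bar F\to{\mathcal E}+C(1)\ge\Phi({\mathcal E})$. Varying $\theta$ again gives the intermediate values. We conclude that \emph{the readings possible at energy ${\mathcal E}$ fill the whole interval between $F_0-\Phi/a$ and $F_0+\Phi/a$}, where for ${\mathcal E}>{\mathcal E}_1$ the end points may be reached only as limits.

For the ideal sensor $C=(\lambda-\sqrt{\lambda^2-1})\,\Omega^3/(96\pi)$ and ${\mathcal E}_1=\infty$. Minimizing over $\lambda$ gives
\begin{equation}
\label{closed}
|\bar F-F_0|\le\frac1a\sqrt{{\mathcal E}\Big({\mathcal E}+\frac{\Omega^3}{48\pi}\Big)},
\end{equation}
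and equality is attained at every energy. As $C$ increases with $|\chi|$, the inequality holds for all the sensors (\ref{sensor}). In terms of the ratio $R=\bar F/F_0$ used in Ref.~\cite{GZZ}, it reads
\begin{equation}
\label{ratio}
|R-1|\le\sqrt{\varepsilon\big[\varepsilon+5(\Omega a/\pi)^3\big]},\qquad\varepsilon=\frac{240a^3{\mathcal E}}{\pi^2}.
\end{equation}
Classical light, meaning a mixture of coherent states, has $|\kappa|\le f$. The same proof then gives $|R-1|\le\varepsilon$. To cancel or to double the Casimir force with classical light thus requires $\varepsilon\ge1$. With squeezed light at the largest bandwidth, the exact minimum is $\varepsilon=(\sqrt{133}-5)/(6\sqrt3)\approx0.63$.

The limit on $\Omega$ in (\ref{sensor}) is also optimal. Take an ideal sensor with $\Omega a/\pi>1/\sqrt3$, and choose $v$ with $1/\sqrt3<v<\min(\Omega a/\pi,1)$. At one transverse momentum, excite $J$ consecutive TE levels coherently, with equal energies and in phase at the time of the reading. Let $k\to\infty$ with $\mu_n/\omega_n\to v$. The level spacing tends to $v\pi/a<\Omega$, so the interference of neighboring levels passes the sensor. All terms of $X$ are nonnegative, and in the limit
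\begin{equation}
\frac{a\,\delta\bar F}{\mathcal E}\ge v^2\,\frac{3J-2}{J}.
\end{equation}
For large $J$ this exceeds one, and (\ref{closed}) is violated at high intensity.

Since (\ref{lemma}) holds for each $k$, the bound extends to plates of other shapes. Let the plates close a perfectly conducting tube with a smooth, bounded, simply connected cross section. The plane waves are replaced by real eigenfunctions $\psi$ of the transverse Laplacian with eigenvalues $k^2>0$, of Dirichlet type for TM and of Neumann type for TE modes. The fields ${\bm B}_\parallel$ on the plate are proportional to $\hat{\bm z}\times{\bm\nabla}\psi/k$ and ${\bm\nabla}\psi/k$ respectively, and these form an orthonormal set. Thus (\ref{filtered}) holds for the total force, with each slow mode paired with itself. The total force and energy then obey $a|\delta\bar F|\le\sqrt{{\mathcal E}({\mathcal E}+\sum k)}$, the sum running over the Dirichlet values $k<\Omega/2$. If the sum is not empty, single-mode squeezed states attain this bound for the ideal sensor.

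Returning to large plates, we ask what a gas without pair correlations can do. Write $\mu_n=k\sinh\eta_n$ and $\omega_n=k\cosh\eta_n$. For $n\ne m$ put $v=(\omega_n-\omega_m)/(\mu_n-\mu_m)=\tanh[(\eta_n+\eta_m)/2]$. Then
\begin{equation}
M^{\rm TM}_{nm}\le1-\frac1{\cosh(\eta_n+\eta_m)}=\frac{2v^2}{1+v^2}.
\end{equation}
Within the band this is below $2(\Omega a/\pi)^2/(n-m)^2$, whose sum over $m\neq n$ is at most $2(\Omega a)^2/3$. Schur's test with unit weights gives, for $\kappa=0$,
\begin{equation}
\label{incoherent}
|\delta\bar F-F_\infty|\le\frac23(\Omega a)^2\,\frac{\mathcal E}{a}.
\end{equation}
Since $F_\infty\ge0$, such a gas has $R\le1+\frac23(\Omega a)^2\varepsilon$. For a slow sensor, an enhancement of the attraction of order $\varepsilon$ therefore needs pair correlations of the TEM modes.

We now consider late times. Suppose that ${\mathcal E}$ is finite and that $f_{nm}$ and $\kappa_{nm}$ are ordinary functions of ${\bm k}$, without sharp lines. The same assumption covers the total force and energy of a localized classical flash, for which they are products of mode amplitudes. By (\ref{lemma}) and (\ref{pair}), the sums and integrals in (\ref{filtered}) converge absolutely. Every term outside $F_\infty$ carries a factor $e^{i\varphi(k)t}$ with $\varphi'(k)\ne0$ for $k>0$. The Riemann--Lebesgue lemma and dominated convergence give
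\begin{equation}
\label{limit}
\lim_{t\to\infty}\bar F(t)=F_0+F_\infty .
\end{equation}
The limit is fixed by the conserved occupation numbers, as usual in an integrable system~\cite{Rigol}. It equals $F_0$ only if all photons are in TEM modes. The pressure at one point can die out as a flash spreads sideways, but the force on the whole plate remains.

The approach to the limit can be found for the unfiltered force (\ref{force}). Assume that finitely many levels are excited. Assume also that the angular averages of $\sqrt{\omega_n\omega_m}f_{nm}(0)$ and $\sqrt{\omega_n\omega_m}\kappa_{nm}(0)$ are continuously differentiable on $k\ge0$ and have bounded support. Each oscillating term is then the real part of an integral $\int_0^\infty dk\,k\Lambda(k)e^{i\varphi t}$, where $\Lambda$ has the same two properties. For $n,m\ge1$ we have $\varphi'=k\gamma(k)$, with $\gamma=1/\omega_n-1/\omega_m$ for $f_{nm}$ and $\gamma=-1/\omega_n-1/\omega_m$ for $\kappa_{nm}$. As $\gamma$ never vanishes, one integration by parts and the Riemann--Lebesgue lemma give
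\begin{equation}
\int_0^\infty dk\,k\Lambda e^{i\varphi t}=\frac{i\Lambda(0)}{\gamma(0)}\frac{e^{i\varphi(0)t}}{t}+o(1/t).
\end{equation}
If $n$ or $m$ is zero, $\varphi'$ has no zero on $k\ge0$. The boundary term is then absent and the integral is $o(1/t)$. Each $\varphi(0)$ in the displayed formula is a nonzero multiple of $\pi/a$, so
\begin{equation}
\label{tail}
F(t)=F_0+F_\infty+\frac{\Psi(t)}{t}+o(1/t),
\end{equation}
where $\Psi$ has period $2a$ and zero mean. The tail is produced by photons near normal incidence. It is present, for instance, when two TE levels are excited with $\kappa_{nm}=0$ and $f_{12}\ne0$ at $k=0$.

A strictly band-limited average extends over all times. We therefore also derive a bound for measurements of finite duration, with no condition on the bandwidth. Let $h$ be real, smooth and of compact support, with $\int h^2dt=1$, and put $h_\pm=h(t\pm z)$. We consider $\delta\bar F=\int dt\,g\,\delta F$ with
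\begin{equation}
g(t)=\frac1{2a}\int_{-a}^adz\,h(t+z)^2 ,
\end{equation}
which is the weight $h^2$ smoothed over one round trip. The state is assumed to have a smooth normal-ordered two-point function. Let $w$, $l$ and $j$ be the transverse averages of the normal-ordered expectation values of $({\bm E}_\parallel^2+{\bm B}_\parallel^2)/2$, $(E_z^2+B_z^2)/2$ and $({\bm E}\times{\bm B})_z$. Conservation of energy and momentum reads
\begin{equation}
\partial_t(w+l)+\partial_zj=0,\qquad\partial_tj+\partial_z(w-l)=0,
\end{equation}
with $j=0$ on both plates and $w-l=\delta F$ at $z=a$.

Let $\Theta$ be a primitive of $h^2$. We multiply the first equation by $\Theta(t\pm z)-\Theta(t)$ and the second by $\Theta(t+z)-\Theta(t-z)$, and integrate by parts over all $t$ and $0<z<a$. This gives the sum rules
\begin{equation}
\label{sumrule}
{\mathcal E}=W+L,\qquad a\,\delta\bar F=W-L,
\end{equation}
where
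\begin{align}
W&=\frac12\int dt\,dz\,\big[h_+^2(w+j)+h_-^2(w-j)\big],\nonumber\\
L&=\frac12\int dt\,dz\,(h_+^2+h_-^2)\,l .
\end{align}
Both $l$ and $w\pm j$ are normal-ordered sums of squares, the latter of $[(E_x\pm B_y)^2+(E_y\mp B_x)^2]/2$. For classical light we thus have $W,L\ge0$ and again $a|\delta\bar F|\le{\mathcal E}$.

For quantum states we use the argument of Fewster and Eveson~\cite{FE}. Let $Z=\sum_i(\zeta_ib_ie^{-i\omega_it}+{\rm h.c.})$, $O_\alpha=\int dt\,hZe^{i\alpha t}$ and $\hat h(\nu)=\int dt\,he^{i\nu t}$. Parseval's formula and $O_\alpha^\dagger O_\alpha\ge0$ give
\begin{align}
\int dt\,h^2\langle{:}Z^2{:}\rangle&=\int_0^\infty\frac{d\alpha}{\pi}\langle{:}O_\alpha^\dagger O_\alpha{:}\rangle\nonumber\\
&\ge-\int_0^\infty\frac{d\alpha}{\pi}\sum_i|\zeta_i|^2|\hat h(\alpha+\omega_i)|^2 .
\end{align}
We apply this to each square at each point, noting that a time shift does not change $|\hat h|$. For one mode, the weights $|\zeta_i|^2$ of all the squares in $W$ and $L$ add up to its zero-point energy per unit area, $\omega_i/(2{\mathcal A})$. Hence $W\ge-Q/2$ and $L\ge-Q/2$, with
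\begin{equation}
Q=\frac1\pi\int_0^\infty d\nu\,|\hat h(\nu)|^2\int_k\sum_{\sigma n,\ \omega_n<\nu}\omega_n .
\end{equation}
For large plates the inner expression is $\sum_{|\mu_n|<\nu}(\nu^3-|\mu_n|^3)/(6\pi)$, with $n$ running over integers of both signs. Bounding the terms $n\ne0$ by an integral and using (\ref{sumrule}), we obtain
\begin{equation}
\label{finite}
a|\bar F-F_0|\le{\mathcal E}+\int_0^\infty d\nu\,|\hat h(\nu)|^2\Big(\frac{\nu^3}{6\pi^2}+\frac{a\nu^4}{4\pi^3}\Big).
\end{equation}
The coefficient of ${\mathcal E}$ is optimal for both signs, since coherent standing TEM waves with $k\to0$ give $a\,\delta\bar F\to\pm{\mathcal E}$. We do not claim that the additive constant is optimal.

To summarize, we have solved the photon kinetic equations between conducting plates for arbitrary states and determined which forces they allow. For every sensor in the class (\ref{sensor}), the range of the force at given energy is exactly (\ref{main}). It is spanned by squeezed TEM modes, and for the ideal sensor it takes the closed form (\ref{closed}) up to an optimal threshold in the bandwidth. The force relaxes to the vacuum value plus the conserved photon pressure, and for smooth states the unfiltered force does so with the periodic $1/t$ tail (\ref{tail}). The exact range above the threshold, and for absorbing plates, remains open.

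We close with the meaning of these bounds for a measurement. For $a=1\,\mu{\rm m}$ the threshold is $\Omega\approx5\times10^{14}\,{\rm s}^{-1}$, far above the bandwidth of a mechanical sensor. In such an experiment the second term in (\ref{ratio}) is negligible unless $\varepsilon$ is extremely small, and the limit is in effect $|R-1|\le\varepsilon$. It is approached by a long standing TEM wave. At the maximum of its electric field this wave pulls on the plates like the field in a capacitor, and a quarter period later its magnetic field pushes them apart. Within the present model, a mean reading with $|R-1|>\varepsilon$ would show that the field in the cavity is nonclassical, and a mean reading beyond (\ref{ratio}) cannot be produced by any state.

\begin{thebibliography}{99}
\bibitem{Casimir} H. B. G. Casimir, Proc. K. Ned. Akad. Wet. {\bf 51}, 793 (1948).
\bibitem{Lamoreaux} S. K. Lamoreaux, Phys. Rev. Lett. {\bf 78}, 5 (1997).
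\bibitem{Brown} L. S. Brown and G. J. Maclay, Phys. Rev. {\bf 184}, 1272 (1969).
\bibitem{Sushkov} A. O. Sushkov, W. J. Kim, D. A. R. Dalvit and S. K. Lamoreaux, Nat. Phys. {\bf 7}, 230 (2011).
\bibitem{Antezza} M. Antezza, L. P. Pitaevskii, S. Stringari and V. B. Svetovoy, Phys. Rev. A {\bf 77}, 022901 (2008).
\bibitem{Bimonte} G. Bimonte, T. Emig, M. Kardar and M. Kr\"uger, arXiv:1606.03740.
\bibitem{Chen} K. Chen and S. Fan, Phys. Rev. Lett. {\bf 117}, 267401 (2016).
\bibitem{Dean} D. S. Dean and A. Gopinathan, arXiv:1003.4457.
\bibitem{Rohwer} C. M. Rohwer, M. Kardar and M. Kr\"uger, arXiv:1609.04213.
\bibitem{Weigert} S. Weigert, Phys. Lett. A {\bf 214}, 215 (1996).
\bibitem{Rubio} A. E. Rubio L\'opez, arXiv:1610.01556.
\bibitem{Ciattoni} A. Ciattoni, arXiv:2604.05864.
\bibitem{Liu} Y. Liu {\it et al.}, {\it Optimal nanoparticle forces, torques, and illumination fields}, arXiv:1805.11471.
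\bibitem{Rachbauer} L. M. Rachbauer, D. Bouchet, U. Leonhardt and S. Rotter, arXiv:2403.03766.
\bibitem{Khodja} M. R. Khodja and B. E. Khodja, arXiv:2610.02471.
\bibitem{Ford} L. H. Ford, Proc. R. Soc. Lond. A {\bf 364}, 227 (1978).
\bibitem{FE} C. J. Fewster and S. P. Eveson, Phys. Rev. D {\bf 58}, 084010 (1998).
\bibitem{Pfenning} M. J. Pfenning, arXiv:gr-qc/0107075.
\bibitem{FO} C. J. Fewster and L. W. Osterbrink, arXiv:0708.2450.
\bibitem{Korolov} A. Korolov and L. H. Ford, arXiv:1805.07863.
\bibitem{Braunstein} S. L. Braunstein and Z.-W. Wang, arXiv:2609.27830.
\bibitem{Hattori} K. Hattori, Y. Hidaka, N. Yamamoto and D.-L. Yang, JHEP {\bf 02}, 001 (2021).
\bibitem{GZZ} X. Guo, J. Zhao and P. Zhuang, {\it Casimir effect in kinetic theory}, arXiv:2202.13537.
\bibitem{Herranen} M. Herranen, K. Kainulainen and P. M. Rahkila, JHEP {\bf 05}, 119 (2009).
\bibitem{Mundarain} D. F. Mundarain and P. A. Maia Neto, arXiv:quant-ph/9808064.
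\bibitem{Rigol} M. Rigol, V. Dunjko, V. Yurovsky and M. Olshanii, Phys. Rev. Lett. {\bf 98}, 050405 (2007).
\end{thebibliography}
\end{document}
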